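\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ss}{\mathcal{S}}

\title{A short proof of additive non-approximability of chromatic number in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Kawarabayashi proved that, unless $\text{P}=\text{NP}$, the chromatic number of
$K_{4k+1}$-minor-free graphs cannot be approximated in polynomial time with additive error $k-1$.
We give a short inductive proof of their theorem in its general form. It uses no result other than
the NP-hardness of planar $3$-colorability.

A small change in the construction replaces $K_{4k+1}$ by $K_{3k+2}$. It also shows that no
approximation factor below $3/2$ can be achieved in all proper minor-closed classes.
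\end{abstract}

Deciding whether a planar graph is $3$-colorable is NP-complete~\cite{gjs}, so the chromatic number is
hard to compute exactly in any class containing the planar graphs. In proper minor-closed classes
it can nevertheless be approximated well. DeVos et al.~\cite{devos} showed that the graphs of such a class
split into two induced subgraphs of bounded tree-width, and Demaine et al.~\cite{dhk} turned this into a
polynomial-time $2$-approximation algorithm. For $K_t$-minor-free graphs, Kawarabayashi et al.~\cite{kdh}
achieved additive error $t-2$.

The factor $2$ is the same for all classes, while the additive error grows with the excluded minor.
Thomas conjectured (see~\cite{dk}) that the additive error can also be bounded by an absolute constant.
Dvo\v{r}\'ak and Kawarabayashi refuted this by the following theorem. A graph is \emph{$t$-apex} if it can be
made planar by deleting at most $t$ vertices.

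\begin{theorem}[Dvo\v{r}\'ak and Kawarabayashi~\cite{dk}]\label{thm-main}
Fix an integer $k\ge 1$, a real number $\beta$ with $1\le\beta\le 4/3$, and a graph $F$ that is
$(4k-3)$-connected and not $(4k-4)$-apex. If a polynomial-time algorithm computes for every
$F$-minor-free graph $G$ an integer $c$ with
$$\chi(G)\le c<\beta\chi(G)+(4-3\beta)k,$$
then $\text{P}=\text{NP}$.
\end{theorem}

For $\beta=1$ and $F=K_{4k+1}$, this rules out additive error $k-1$.

The only earlier proof we know is the one in~\cite{dk}. It arranges copies of a planar graph in a tree with
$4k$ levels and joins the levels according to a blowup of $K_k$. Given a coloring, it selects a path down the
tree, avoiding at each level the colors selected at the preceding three, and extracts from this path a
fractional coloring of $K_k$. Thus four levels are spent on each group of four distinct colors.

Our observation is that a triangle supplies three of these four colors. A graph fails to be $3$-colorable
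exactly when, in every coloring of its disjoint union with a triangle, some vertex has a color missing from
the triangle. This yields a single operation that raises the chromatic number by three or by at least four,
according to whether the given graph is $3$-colorable, and Theorem~\ref{thm-main} follows by induction.
The tree product, the blowups, the path selection and the fractional colorings all disappear, and the
reduction has size $O(n^k)$ instead of $O(n^{4k})$.

With one more idea, the same induction gives a stronger result, which appears to be new.

\begin{theorem}\label{thm-strong}
Fix an integer $k\ge 1$ and a graph $F$ that is $(3k-2)$-connected and not $(3k-3)$-apex.
It is NP-hard to distinguish $F$-minor-free graphs of chromatic number at most $2k+1$ from
those of chromatic number at least $3k+1$.
\end{theorem}

Taking $F=K_{3k+2}$ gives the following.

\begin{corollary}\label{cor-strong}
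Let $k$ be a positive integer. Unless $\text{P}=\text{NP}$, no polynomial-time algorithm computes for every
$K_{3k+2}$-minor-free graph $G$ an integer $c$ with $\chi(G)\le c\le\chi(G)+k-1$, or one with
$\chi(G)\le c<\frac{3k+1}{2k+1}\chi(G)$.
\end{corollary}

For $K_t$-minor-free graphs, this raises the lower bound on the additive error from about $t/4$ to
about $t/3$. The lower bound on a factor valid in all proper minor-closed classes rises from $4/3$ to $3/2$.

From~\cite{dk} we keep the idea of placing further copies of a planar graph below each of its vertices, the
use of small cuts to exclude $F$, and the final reduction. The product of~\cite{dk} also gives a hardness
result for $K_4$-free graphs, which we do not reprove. Our operation is a variant of the corona of Frucht and
Harary~\cite{corona}, and forcing new colors by joining to a set with distinct colors goes back at least to
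Zykov~\cite{zykov}. Gadgets that forbid three distinct colors on a triple were used, for a fixed number of
colors, by Dvo\v{r}\'ak and Thomas~\cite{dt}.

Section~\ref{sec-constr} describes the construction. In Section~\ref{sec-nonapprox}, we deduce
Theorem~\ref{thm-main} and then modify the construction to obtain Theorem~\ref{thm-strong}.

\section{Attaching copies of a graph}\label{sec-constr}

All colorings are proper. To \emph{attach} a graph $H$ to a set $S$ of vertices means to add a new copy of $H$
and join each of its vertices to each vertex of $S$. Given a graph $G$, define graphs $G_1,G_2,\ldots$ as follows.
\begin{quote}
Let $G_1=G$. To obtain $G_{k+1}$, take the disjoint union of $G$ and a triangle with vertex set $T$, and
attach $G_k$ to $T\cup\{v\}$ for every $v\in V(G)$.
\end{quote}

\begin{lemma}\label{lemma-color}
If $G$ is $3$-colorable, then $\chi(G_k)\le 3k$. If it is not, then $\chi(G_k)\ge 4k$.
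\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being clear. If $G$ is $3$-colorable, we color $G_{k+1}$ by using
three colors on $G$ and $T$, and $3k$ other colors on the copies of $G_k$.

If $G$ is not $3$-colorable, then in any coloring of $G_{k+1}$, some $v\in V(G)$ has a color that does not appear
on $T$. So $T\cup\{v\}$ has four distinct colors, and the copy of $G_k$ attached to it needs $4k$ more.
\end{proof}

To control minors we use a standard fact about clique-sums, whose proof we include. Recall that $F$ is a minor
of $R$ if there are disjoint non-empty \emph{branch sets} $B_x\subseteq V(R)$ for $x\in V(F)$, each inducing a
connected subgraph, with an edge between $B_x$ and $B_y$ whenever $xy\in E(F)$. Every minor of a $t$-apex
graph is $t$-apex, as we see by discarding the branch sets that contain deleted vertices.

\begin{lemma}\label{lemma-minor}
Let $\Ss$ be a family of sets of at most $s$ vertices of a graph $Q$. Let $R$ arise from $Q$ by attaching
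$H$ to every set in $\Ss$, and let $Q^+$ arise from $Q$ by making every set in $\Ss$ a clique.
If $F$ is an $(s+1)$-connected minor of $R$, then $F$ is a minor of $Q^+$, or $F-X$ is a minor of $H$ for some
set $X$ of at most $s$ vertices.
\end{lemma}
\begin{proof}
Suppose that some branch set lies in the copy of $H$ attached to a set $S\in\Ss$. Let $X$ consist of the at most $s$
vertices of $F$ whose branch sets meet $S$. Since $F-X$ is connected and $S$ separates this copy from the rest
of $R$, all branch sets of $F-X$ lie in the copy.

Otherwise, every branch set meets $V(Q)$. If a set $B$ is connected in $R$, then $B\cap V(Q)$ is connected in
$Q^+$, because a detour through a copy of $H$ can be replaced by an edge of $Q^+$. Applying this to each $B_x$,
and to $B_x\cup B_y$ for each $xy\in E(F)$, shows that the sets $B_x\cap V(Q)$ are branch sets of $F$ in $Q^+$.
\end{proof}

\begin{corollary}\label{cor-minor}
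If $G$ is planar, then every $(4k-3)$-connected minor of $G_k$ is $(4k-4)$-apex.
\end{corollary}
\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $F$ be a $(4k+1)$-connected minor of $G_{k+1}$, and
apply Lemma~\ref{lemma-minor} with $s=4$ and $H=G_k$. Here $Q^+-T=G$ is planar, so if $F$ is a minor of $Q^+$,
then it is $3$-apex. Otherwise, deleting at most four vertices from $F$ leaves a $(4k-3)$-connected minor
of $G_k$, which is $(4k-4)$-apex by induction. In both cases, $F$ is $4k$-apex.
\end{proof}

\section{Non-approximability}\label{sec-nonapprox}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G$ be a planar graph with $n$ vertices. Since $|V(G_{i+1})|=n+3+n|V(G_i)|$ and $k$ is fixed, the graph $G_k$
has $O(n^k)$ vertices and can be built in polynomial time. It is $F$-minor-free by Corollary~\ref{cor-minor}.
Let $c$ be the output of the algorithm on $G_k$. By Lemma~\ref{lemma-color}, we have
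$c<3\beta k+(4-3\beta)k=4k$ if $G$ is $3$-colorable, and $c\ge 4k$ if it is not. Hence we can decide planar
$3$-colorability in polynomial time. This problem is NP-complete~\cite{gjs}, so $\text{P}=\text{NP}$.
\end{proof}

The set $T\cup\{v\}$ tests whether the color of $v$ appears on $T$. To obtain Theorem~\ref{thm-strong}, we
carry out this test with two sets of size three.

\begin{proof}[Proof of Theorem~\ref{thm-strong}]
Let $G$ be a planar graph with $n$ vertices. Let $Q$ be the disjoint union of $G$, a triangle $t_1t_2t_3$, and
an isolated vertex $v'$ for each $v\in V(G)$. Let $\Ss$ consist of the triples
$$\{t_1,t_2,v'\}\quad\text{and}\quad\{t_3,v',v\}\qquad\text{for }v\in V(G).$$
Set $G'_1=G$, and obtain $G'_{k+1}$ from $Q$ by attaching $G'_k$ to every triple in $\Ss$. For fixed $k$, the graph
$G'_k$ has $O(n^k)$ vertices and can be built in polynomial time. By the NP-hardness of planar
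$3$-colorability, it suffices to prove the following claims.
\begin{itemize}
\item[(a)] If $G$ is $3$-colorable, then $\chi(G'_k)\le 2k+1$.
\item[(b)] If $G$ is not $3$-colorable, then $\chi(G'_k)\ge 3k+1$.
\item[(c)] Every $(3k-2)$-connected minor of $G'_k$ is $(3k-3)$-apex.
\end{itemize}
They hold for $k=1$. We assume them for $k$ and prove them for $k+1$.

For (a), take a coloring $\varphi:V(G)\to\{1,2,3\}$ and extend it to $Q$ by $\varphi(t_i)=i$ and
$\varphi(v')=\min(\varphi(v),2)$. Each triple in $\Ss$ receives only two colors. This leaves $2k+1$ of the colors
$1,\ldots,2k+3$ for the copy of $G'_k$ attached to it, which is enough.

For (b), consider any coloring of $G'_{k+1}$, and suppose that no triple in $\Ss$ has three distinct colors.
Then each $v'$ has the color of $t_1$ or $t_2$, and so not that of $t_3$. Hence $v$ has the color of $t_3$ or $v'$.
Thus $G$ uses only the three colors of the triangle, a contradiction. So some triple has three distinct colors,
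and the copy of $G'_k$ attached to it needs $3k+1$ more.

For (c), let $F'$ be a $(3k+1)$-connected minor of $G'_{k+1}$, and apply Lemma~\ref{lemma-minor} with $s=3$ and $H=G'_k$.
The graph $Q^+-\{t_1,t_2,t_3\}$ consists of $G$ and the pendant edges $vv'$, so it is planar.
Hence either $F'$ is $3$-apex, or deleting at most three of its vertices leaves a $(3k-2)$-connected minor of
$G'_k$, which is $(3k-3)$-apex. In both cases, $F'$ is $3k$-apex.
\end{proof}

Theorem~\ref{thm-strong} contains Theorem~\ref{thm-main}. Indeed, a graph $F$ as in Theorem~\ref{thm-main}
satisfies the assumptions of Theorem~\ref{thm-strong} with the same $k$, and for $\beta\ge 1$ we have
$\beta(2k+1)+(4-3\beta)k=4k-\beta(k-1)\le 3k+1$.

\end{document}
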